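\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\orb}{\backslash}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[The fixed point property for $n$-valued maps and squares]{The fixed point property for $n$-valued maps and for squares of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

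\begin{document}

\begin{abstract}
We construct a closed orientable smooth $6$-manifold $M$ which has the fixed point property, while its square $M\times M$ does not. This settles Kuratowski's product question for two equal closed manifolds. We first show that $M$ carries a fixed point free $n$-valued map for every $n\geq 2$, which answers a question of Gon\c{c}alves and Guaschi. The finite coverings that define these maps are then used to retract $M\times M$ onto a lens space. Examples with the same properties exist in all even dimensions from $6$ on.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ has the fixed point property if each continuous map $f:X\to X$ fixes a point. For a compact polyhedron, the usual way to establish this is to check that the Lefschetz number
\[
L(f)=\sum_k(-1)^k\tr\bigl(f^*:H^k(X,\QQ)\to H^k(X,\QQ)\bigr)
\]
never vanishes (see e.g.\ \cite{hatcher}). Among closed manifolds, the standard examples are the projective spaces $\RR P^{2k}$ and $\CC P^{2k}$.

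In 1930, Kuratowski \cite{kuratowski} asked whether the product of two Peano continua with the fixed point property has this property again. Lopez \cite{lopez} found a compact polyhedron $X$ with the fixed point property such that $X\times[0,1]$, and therefore also $X\times X$, does not have it. His example depends on a separating point. Bredon \cite{bredon} gave two polyhedra without self-maps of Lefschetz number zero whose product admits a fixed point free map, and Husseini \cite{husseini} gave a counterexample in which both factors are manifolds. In these last two constructions the factors are different. This leaves the following question, for which we refer to Brown's survey \cite{brown} and to Kwasik and Sun \cite{kwasiksun}: \emph{if a closed manifold $M$ has the fixed point property, does $M\times M$ have it?} In \cite{kwasiksun}, counterexamples are obtained for the symmetric square, and the question for the Cartesian square is left open.

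\medskip

A second question of this kind concerns $n$-valued maps, which assign to each point, in a continuous way, a set of exactly $n$ points. Gon\c{c}alves and Guaschi \cite{gg-fpp} proved that on a simply connected metric space with the fixed point property every $n$-valued map has a fixed point, and that the same holds on $\RR P^{2k}$. They raised the problem of finding a space which has the fixed point property for single-valued maps, but not for $n$-valued maps for some $n\geq 2$.

An $n$-valued map falls apart into single-valued maps on a finite cover, and its fixed points become coincidences of these maps with a covering projection. This was used in \cite{gg-fpp,gg-wecken}. Dekimpe and De Weerdt \cite{dd} developed it into a general method: they lift both the domain and the target, compare the indices upstairs and downstairs, and obtain the invariants of the $n$-valued map by averaging over the lifts.

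\medskip

In this paper, we answer both questions with one example. We construct a closed orientable smooth $6$-manifold $M$ such that every self-map of $M$ has non-zero Lefschetz number (Theorem \ref{thm:fpp}), such that $M$ has a fixed point free $n$-valued map for every $n\geq 2$ (Theorem \ref{thm:n-valued}), and such that $M\times M$ has a fixed point free self-map (Theorem \ref{thm:square}). To our knowledge, neither question had been answered before.

The construction involves maps defined on finite covers, as does \cite{dd}. There is a map $\rho$ from $M$ to a lens space $Y$ with fundamental group of order $30$. It has no section, but it has sections over the covers of $Y$ of degrees $2$, $3$ and $5$; in other words, it has multivalued right inverses. Composing a self-map of $M$ with these and with $\rho$ gives maps from finite covers of $Y$ to $Y$, and their degrees satisfy congruences which force a fixed point. The same right inverses produce the fixed point free $n$-valued maps. Finally, two right inverses with coprime numbers of values can be merged into a single-valued one if each is given its own copy of $M$. The idea of playing off coprime divisibility conditions on the two factors of a product goes back to Bredon \cite{bredon}. To make it work with equal factors, we place the conditions on finite subgroups of $\pi_1(M)$ which do not commute with each other.

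\section{Multivalued maps, coincidences and lens spaces}

An \emph{$n$-valued map} from $X$ to $X'$ is a continuous map $f$ from $X$ to the space of $n$-element subsets of $X'$. When $X'=X$, a point $x$ is a \emph{fixed point} of $f$ if $x\in f(x)$.

Let $q:\hat X\to X$ be an $n$-fold covering, and let $g:\hat X\to X'$ be a map which is injective on each fibre of $q$. Then $f(x)=g(q^{-1}(x))$ defines an $n$-valued map. For $X'=X$, its fixed point set is
\[
\Fix(f)=q(\Coin(g,q)),\qquad\text{where }\Coin(g,q)=\{\hat x\in\hat X\mid g(\hat x)=q(\hat x)\}.
\]

\begin{rmk}\label{rmk:retract}
Suppose that $r:X\to X'$ is a retraction onto a subspace and that $f$ is a fixed point free $n$-valued map of $X'$, where $n\geq 1$. Then $f\circ r$ is a fixed point free $n$-valued map of $X$, because all of its values lie in $X'$.
\end{rmk}

For maps $g,q$ between closed oriented manifolds of the same dimension, we write $L(g,q)$ for the Lefschetz coincidence number, i.e.\ the total coincidence index. The averaging formula for the Lefschetz number of an $n$-valued map reads as follows.

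\begin{thm}[{\cite[Theorem 5.1]{dd}}]\label{thm:dd}
Let $f$ be an $n$-valued self-map of a closed manifold $X$. Let $\bar X\to X$ be a finite regular covering with group $\Phi$, where $\bar X$ is orientable. Let $\hat X\to X$ be a regular covering of finite degree $N$ which factors through a covering $q:\hat X\to\bar X$, and over which the $n$ values of $f$ lift to maps $\bar f_1,\ldots,\bar f_n:\hat X\to\bar X$. Then
\[
L(f)=\frac1N\sum_{i=1}^n\sum_{\alpha\in\Phi}L(\alpha\bar f_i,q).
\]
\end{thm}

We will prove a similar formula on lens spaces. There we have to allow maps $g$ that are not injective on the fibres of $q$, so we carry out the required case by hand.

Identify $S^3\subseteq\CC^2$ with the group of unit quaternions $v=v_1+v_2\mathbf{j}$. The group $\mu_k\subseteq\CC$ of $k$-th roots of unity acts freely on $S^3$ by left multiplication, which is scalar multiplication on $\CC^2$. We put
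\[
Y_k=\mu_k\orb S^3\qquad\text{and}\qquad Y=Y_{30}.
\]
For each divisor $k$ of $30$, there is a natural covering $q_k:Y_k\to Y$ of degree $30/k$. The formula
\begin{equation}\label{eq:rotation}
R_s[v]=[e^{2\pi is/30}v]
\end{equation}
defines a free action of $\RR/\ZZ$ on $Y$.

A map $g:Y_k\to Y$ lifts to a map $\tilde g:S^3\to S^3$, and there is a morphism $\psi:\mu_k\to\mu_{30}$ with $\tilde g(\zeta v)=\psi(\zeta)\tilde g(v)$. The other lifts are the maps $\alpha\tilde g$ with $\alpha\in\mu_{30}$. They all give the same morphism $\psi$ and have the same degree.

\begin{df}
We call the degree $a\in\ZZ$ of $\tilde g$ the \emph{lifted degree} of $g$.
\end{df}

Fix a generator $\omega$ of $H^3(Y,\QQ)$. Pulling back to $S^3$ shows that the lifted degree is characterised by
\begin{equation}\label{eq:lifted}
g^*\omega=a\,q_k^*\omega.
\end{equation}

\begin{lem}\label{lem:lens}
Let $k$ divide $30$, and let $g:Y_k\to Y$ have morphism $\psi$ and lifted degree $a$.
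\begin{itemize}
\item[(i)] We have $L(g,q_k)=\frac{30}{k}(1-a)$.
\item[(ii)] If there is an $\eps\in\{1,-1\}$ with $\psi(\zeta)=\zeta^\eps$ for all $\zeta\in\mu_k$, then $a\equiv1\pmod k$.
\item[(iii)] The order of $\ker\psi$ divides $a$.
\end{itemize}
\end{lem}

\begin{proof}
By transversality, we may assume that $\Coin(g,q_k)$ is finite. A coincidence point has $k$ preimages in $S^3$. Each of them is a fixed point of exactly one lift $\alpha\tilde g$, with the same index, and all fixed points of the lifts arise in this way. Since $L(\alpha\tilde g)=1-a$, we obtain
\[
L(g,q_k)=\frac1k\sum_{\alpha\in\mu_{30}}L(\alpha\tilde g)=\frac{30}{k}(1-a).
\]

If $\psi(\zeta)=\zeta$ for all $\zeta$, then $\tilde g$ commutes with $\mu_k$. Its fixed points then come in orbits of size $k$, on which the index is constant, so $k$ divides $L(\tilde g)=1-a$. If $\psi(\zeta)=\zeta^{-1}$, we return to this case by composing $\tilde g$ with the map $(v_1,v_2)\mapsto(\bar v_1,\bar v_2)$, which has degree $1$.

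Finally, $\tilde g$ factors through the covering $S^3\to\ker\psi\orb S^3$. This gives (iii).
\end{proof}

\begin{rmk}
Part (i) is the form that Theorem \ref{thm:dd} takes here, and the argument for (ii) is the index comparison of \cite[Lemma 4.5]{dd}. The congruences themselves are classical; see \cite{olum}.
\end{rmk}

\section{The manifold $M$}\label{sec:M}

For the rest of the paper, let
\[
(p_1,p_2,p_3)=(6,10,15).
\]
Each of the primes $2,3,5$ divides two of these numbers, and none of the numbers is divisible by all three primes. Consider
\[
\Sigma=\Bigl\{z\in\CC^3\;\Big|\;\sum_{i=1}^3z_i^{p_i}=0,\ \sum_{i=1}^3|z_i|^{2p_i}=1\Bigr\}.
\]
The action $\lambda\cdot z=(\lambda^5z_1,\lambda^3z_2,\lambda^2z_3)$ of $\RR_{>0}$ preserves the first equation and is transverse to the second. Hence $\Sigma$ is a closed oriented smooth $3$-manifold. It is a Brieskorn manifold, and in particular connected (see \cite{milnor}).

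The group $F=\mu_6\times\mu_{10}\times\mu_{15}$ acts on $\Sigma$ coordinatewise, preserving the orientation. The map $z\mapsto w=(z_1^{p_1},z_2^{p_2},z_3^{p_3})$ identifies the quotient
\[
O=\Sigma/F
\]
with the unit sphere of the complex plane $\{w\in\CC^3\mid w_1+w_2+w_3=0\}$. Thus $O$ is a $3$-sphere, and the sets $K_i=\{w\in O\mid w_i=0\}$ are three distinct fibres of its Hopf fibration. The stabiliser of a point of $\Sigma$ above $K_i$ is the $i$-th factor of $F$. All other stabilisers are trivial.

Let $F$ act on $S^3$ through the morphism
\[
c:F\to\mu_{30}:(\zeta_1,\zeta_2,\zeta_3)\mapsto\zeta_1\zeta_2\zeta_3.
\]
As $c$ is injective on each factor, the diagonal action of $F$ on $\Sigma\times S^3$ is free.

\begin{df}
We define the closed oriented smooth $6$-manifolds
\[
M_0=(\Sigma\times S^3)/F\qquad\text{and}\qquad M=M_0\,\#\,\CC P^3.
\]
The connected sum is formed inside a ball of $M_0$ whose image in $O$ misses $K_1\cup K_2\cup K_3$.
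\end{df}

Collapsing the second summand gives a map $M\to M_0$, which we take to be the identity outside that ball. Composing it with the two projections of $M_0$, we get maps
\[
\tau:M\to O\qquad\text{and}\qquad\rho:M\to Y.
\]
For each $i$, choose a point $z^{(i)}\in\Sigma$ above $K_i$. By the description of its stabiliser, the map
\[
j_{p_i}:Y_{p_i}\to M:[v]\mapsto[(z^{(i)},v)]
\]
is well defined and injective. The composition $\tau j_k$ is constant, and
\begin{equation}\label{eq:section}
\rho j_k=q_k\qquad\text{for }k=6,10,15.
\end{equation}
So $j_kq_k^{-1}$ is a right inverse of $\rho$ with $5$, $3$ or $2$ values, respectively.

\medskip

Let us now determine the fundamental group $G=\pi_1(M)=\pi_1(M_0)$. Let $T$ be a triangle in the hyperbolic plane $\HH^2$ with angle $\pi/p_i$ at its vertex $A_i$, and let $r_i$ be the reflection in the side opposite to $A_i$. We label the vertices so that
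\[
\bar\gamma_1=r_2r_3,\qquad\bar\gamma_2=r_3r_1,\qquad\bar\gamma_3=r_1r_2
\]
are the rotations about $A_i$ through $2\pi/p_i$. They generate the triangle group
\[
\Delta=\langle\bar\gamma_1,\bar\gamma_2,\bar\gamma_3\mid\bar\gamma_i^{p_i}=1,\ \bar\gamma_1\bar\gamma_2\bar\gamma_3=1\rangle.
\]
The quotient $\Delta\orb\HH^2$ is a $2$-sphere with three cone points. Every non-trivial point stabiliser in $\Delta$ is conjugate to one of the groups $\langle\bar\gamma_i\rangle$, and every finite subgroup of $\Delta$ fixes a point (see \cite{beardon}).

\begin{lem}\label{lem:group}
The group $G$ has the following properties.
\begin{itemize}
\item[(i)] It is generated by elements $\gamma_1,\gamma_2,\gamma_3$ of orders $p_1,p_2,p_3$. The product $h=\gamma_1\gamma_2\gamma_3$ is central and of infinite order, and $\gamma_i\mapsto\bar\gamma_i$ induces an isomorphism $G/\langle h\rangle\cong\Delta$.
\item[(ii)] The image of $\pi_1(Y_{p_i})$ under $j_{p_i}$ is conjugate to $\langle\gamma_i\rangle$.
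\item[(iii)] We have $H^*(G,\QQ)\cong H^*(O,\QQ)$, and under this isomorphism the natural map $H^*(G,\QQ)\to H^*(M,\QQ)$ is $\tau^*$.
\end{itemize}
\end{lem}

\begin{proof}
The universal cover of $M_0$ is $\tilde\Sigma\times S^3$. Hence $G$ is the group of all lifts of elements of $F$ to $\tilde\Sigma$. This is the fundamental group of the orbifold $O$, which has cone order $p_i$ along $K_i$.

The complement of the three Hopf fibres is the product of a thrice punctured sphere and a circle. Its fundamental group is generated by meridians $\gamma_1,\gamma_2,\gamma_3$, subject only to the condition that their product $h$, the class of a fibre, is central. We obtain $G$ by adding the relations $\gamma_i^{p_i}=1$. This gives $G/\langle h\rangle\cong\Delta$, and shows that $\gamma_i$ has order exactly $p_i$.

Identify the base of the Hopf fibration with $\Delta\orb\HH^2$, so that $K_i$ lies above the image of $A_i$. As an orbifold, $O$ is then the quotient by $\Delta$ of the pullback of the Hopf bundle to $\HH^2$. This pullback is a trivial circle bundle. Therefore $\tilde\Sigma\cong\HH^2\times\RR$ and $h$ has infinite order, which proves (i).

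The group in (ii) is the stabiliser in $G$ of a lift of $z^{(i)}$ to $\tilde\Sigma$. It is generated by a meridian of $K_i$.

For (iii), note that $G$ acts properly on the contractible manifold $\tilde\Sigma$, with finite stabilisers and with quotient $O$. The induced map from the classifying space of $G$ to $O$ is thus an isomorphism on rational cohomology. Its composition with the classifying map of $M$ is homotopic to $\tau$.
\end{proof}

\begin{lem}\label{lem:cohomology}
Let $\xi\in H^3(M,\QQ)$ be the pullback under $\tau$ of a generator of $H^3(O,\QQ)$, and let $\eta\in H^2(M,\QQ)$ come from a generator of $H^2(\CC P^3,\QQ)$. Then the classes
\[
1,\qquad\eta,\qquad\xi,\qquad\rho^*\omega,\qquad\eta^2,\qquad\eta^3
\]
form a basis of $H^*(M,\QQ)$, and $\xi\cup\rho^*\omega$ is a non-zero multiple of $\eta^3$.
\end{lem}

\begin{proof}
The group $F$ acts trivially on $H^*(S^3,\QQ)$, so
\[
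H^*(M_0,\QQ)=\bigl(H^*(\Sigma,\QQ)\otimes H^*(S^3,\QQ)\bigr)^F=H^*(O,\QQ)\otimes H^*(Y,\QQ).
\]
This is an exterior algebra on two classes of degree $3$. The connected sum with $\CC P^3$ adds the classes $\eta$ and $\eta^2$, and identifies the two top classes.
\end{proof}

\section{Fixed points of single-valued maps}

Keeping the notation of Section \ref{sec:M}, we will prove:

\begin{thm}\label{thm:fpp}
Every map $f:M\to M$ satisfies $L(f)\neq0$. In particular, $M$ has the fixed point property.
\end{thm}

The proof rests on the fact that $G$ has few endomorphisms. We begin with the triangle group. Recall that $H^*(\Delta,\QQ)$ is the rational cohomology of the sphere $\Delta\orb\HH^2$.

\begin{lem}\label{lem:triangle}
Let $\theta:\Delta\to\Delta$ be a morphism with non-abelian image. Then there is an $\eps\in\{1,-1\}$ such that $\theta$ acts on $H^2(\Delta,\QQ)$ as multiplication by $\eps$, and such that $\theta(\bar\gamma_i)$ is conjugate in $\Delta$ to $\bar\gamma_i^{\,\eps}$ for each $i$.
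\end{lem}

\begin{proof}
Any two of the elements $\theta(\bar\gamma_i)$ generate the image. Hence these elements are non-trivial rotations, and their centres $A_1',A_2',A_3'$ are distinct. Let $r_3'$ be the reflection in the line through $A_1'$ and $A_2'$. We can write
\[
\theta(\bar\gamma_1)=r_2'r_3'\qquad\text{and}\qquad\theta(\bar\gamma_2)=r_3'r_1',
\]
where $r_2'$ and $r_1'$ are reflections in lines through $A_1'$ and $A_2'$, respectively. It follows that $\theta(\bar\gamma_3)=r_1'r_2'$, so these two lines meet in $A_3'$. The three lines are distinct, and they bound a non-degenerate triangle $T'$ with vertices $A_i'$.

Put $\eps=1$ if the labelled triangles $T$ and $T'$ have the same orientation, and $\eps=-1$ otherwise. If $\vartheta_i$ is the angle of $T'$ at $A_i'$, then $\theta(\bar\gamma_i)$ is the rotation through $2\eps\vartheta_i$. Its order divides $p_i$, so $\vartheta_i$ is a positive multiple of $\pi/p_i$. By the Gauss--Bonnet formula,
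\begin{equation}\label{eq:area}
0<\area(T')\leq\area(T),
\end{equation}
and equality holds only if $\vartheta_i=\pi/p_i$ for all $i$.

The assignment $r_i\mapsto r_i'$ respects the Coxeter relations, so it defines a morphism on the reflection group $\langle r_1,r_2,r_3\rangle$ which extends $\theta$. Choose a diffeomorphism $T\to T'$ sending $A_i$ to $A_i'$. It extends to a continuous map $\HH^2\to\HH^2$ which is equivariant for this morphism. Every tile of the tessellation by copies of $T$ is mapped diffeomorphically onto a triangle congruent to $T'$, always with orientation sign $\eps$.

This map descends to a self-map of the sphere $\Delta\orb\HH^2$. Its degree $d\in\ZZ$ is the factor by which $\theta$ acts on $H^2(\Delta,\QQ)$. A fundamental domain for $\Delta$ consists of two tiles, so comparing areas gives
\[
d\cdot2\area(T)=\eps\cdot2\area(T').
\]
Since $d$ is an integer, \eqref{eq:area} forces $d=\eps$ and $\vartheta_i=\pi/p_i$.

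Thus $\theta(\bar\gamma_i)$ is a rotation through $2\pi\eps/p_i$. None of the numbers $6,10,15$ divides another one, so its centre lies in the $\Delta$-orbit of $A_i$. It is therefore conjugate to $\bar\gamma_i^{\,\eps}$.
\end{proof}

\begin{lem}\label{lem:endo}
Let $\varphi:G\to G$ be a morphism, and let $\delta$ be the factor by which it acts on $H^3(G,\QQ)\cong\QQ$. Then one of the following holds.
\begin{itemize}
\item[(a)] The image of $\varphi$ is finite, of order dividing one of the numbers $p_i$, and $\delta=0$.
\item[(b)] There is an $\eps\in\{1,-1\}$ such that $\varphi(\gamma_i)$ is conjugate to $\gamma_i^\eps$ for each $i$, and $\delta=1$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:group}, the preimage of $\langle\bar\gamma_i\rangle$ in $G$ is $\langle h\rangle\times\langle\gamma_i\rangle$, and the torsion elements of this group are those of $\langle\gamma_i\rangle$. Let $\bar\varphi:G\to\Delta$ be the composition of $\varphi$ with the projection.

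Suppose first that $\bar\varphi(G)$ is abelian. As it is generated by three torsion elements, it is finite, so after conjugation it lies in some $\langle\bar\gamma_i\rangle$. Then $\varphi(G)$ is a subgroup of $\langle h\rangle\times\langle\gamma_i\rangle$ generated by torsion elements, and hence lies in $\langle\gamma_i\rangle$. A finite group has no rational cohomology in positive degrees, so $\delta=0$. This is case (a).

Now suppose that $\bar\varphi(G)$ is not abelian. The element $\bar\varphi(h)$ centralises this group, while the centraliser of a non-trivial element of $\mathrm{PSL}_2(\RR)$ is abelian. So $\varphi(h)=h^m$ for some $m\in\ZZ$, and $\varphi$ induces an endomorphism $\theta$ of $\Delta$ with non-abelian image. Let $\eps$ be given by Lemma \ref{lem:triangle}. Then $\varphi(\gamma_i)$ is a torsion element which projects to a conjugate of $\bar\gamma_i^{\,\eps}$. By the first sentence of the proof, it is conjugate to $\gamma_i^\eps$.

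To find $\delta$, consider the rational Lyndon--Hochschild--Serre spectral sequence of the central extension
\[
1\to\langle h\rangle\to G\to\Delta\to1.
\]
The non-zero terms of its second page are $E_2^{0,0}$, $E_2^{0,1}$, $E_2^{2,0}$ and $E_2^{2,1}$. They are one-dimensional, and $\varphi$ acts on them by $1$, $m$, $\eps$ and $\eps m$, respectively. Since $H^1(G,\QQ)=0$, the differential $E_2^{0,1}\to E_2^{2,0}$ is an isomorphism. It commutes with the action of $\varphi$, so $m=\eps$. As $H^3(G,\QQ)\cong E_2^{2,1}$, we conclude that $\delta=\eps^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}]
Let $\varphi:G\to G$ be induced by $f$, and let $\delta$ be as in Lemma \ref{lem:endo}. By Lemmas \ref{lem:group}(iii) and \ref{lem:cohomology}, there are $a,b,t\in\QQ$ with
\[
f^*\xi=\delta\xi,\qquad f^*\rho^*\omega=a\,\rho^*\omega+b\,\xi,\qquad f^*\eta=t\eta.
\]
The action of $f$ on $H^6(M,\QQ)$ can be computed on $\eta^3$ and on $\xi\cup\rho^*\omega$. Since $\xi\cup\xi=0$, this gives
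\begin{equation}\label{eq:top}
t^3=\delta a.
\end{equation}
Adding the traces in degrees $0,2,3,4,6$, we get
\begin{equation}\label{eq:L}
L(f)=1+t-(\delta+a)+t^2+\delta a=(1-\delta)(1-a)+t+t^2.
\end{equation}

To control $a$, we use the multivalued right inverses of $\rho$. For $k=6,10,15$, consider the map
\[
g_k=\rho fj_k:Y_k\to Y.
\]
We have $j_k^*\xi=0$ because $\tau j_k$ is constant, so \eqref{eq:section} gives $g_k^*\omega=a\,q_k^*\omega$. By \eqref{eq:lifted}, all three maps $g_k$ have lifted degree $a$; in particular, $a$ is an integer. The morphism of $g_k$ is
\[
\psi_k=\rho_*\circ\varphi\circ(j_k)_*:\mu_k\to\mu_{30}.
\]
It does not depend on base points, since $\mu_{30}$ is abelian.

Suppose that $\varphi$ is of type (a), with image of order dividing $p_i$. Then $\delta=0$, so $t=0$ by \eqref{eq:top} and $L(f)=1-a$ by \eqref{eq:L}. The prime $\ell=30/p_i$ does not divide $p_i$, but it divides each of the other two exponents. Let $k$ be one of those. The subgroup $\mu_\ell\subseteq\mu_k$ lies in the kernel of $\psi_k$, so $\ell$ divides $a$ by Lemma \ref{lem:lens}(iii). Therefore
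\[
L(f)\equiv1\pmod\ell.
\]

Suppose that $\varphi$ is of type (b). Then $\delta=1$, so $t^3=a$ and $L(f)=t(1+t)$. By \eqref{eq:section}, the composition $\rho_*\circ(j_6)_*$ is the inclusion $\mu_6\subseteq\mu_{30}$. Together with Lemma \ref{lem:group}(ii), this shows that $\psi_6(\zeta)=\zeta^\eps$ for all $\zeta\in\mu_6$. Lemma \ref{lem:lens}(ii) now gives
\[
t^3=a\equiv1\pmod6.
\]
Hence $t$ is neither $0$ nor $-1$, and again $L(f)\neq0$.

The last assertion follows from the Lefschetz fixed point theorem.
\end{proof}

\section{Fixed points of $n$-valued maps}

As soon as two values are allowed, the situation changes:

\begin{thm}\label{thm:n-valued}
For every $n\geq2$, the manifold $M$ has an $n$-valued self-map without fixed points.
\end{thm}

\begin{proof}
For $k\in\{10,15\}$ and $0<s<1$, put
\[
f_{k,s}(x)=j_k\bigl(q_k^{-1}(R_s\rho(x))\bigr),
\]
with $R_s$ as in \eqref{eq:rotation}. Since $q_k$ is a covering and $j_k$ is injective, $f_{15,s}$ is a $2$-valued map of $M$ and $f_{10,s}$ is a $3$-valued map of $M$. By \eqref{eq:section},
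\[
\rho(x')=R_s\rho(x)\qquad\text{for all }x'\in f_{k,s}(x).
\]
The action of $\RR/\ZZ$ on $Y$ is free. It follows that $x\notin f_{k,s}(x)$, and that $f_{k,s}(x)$ and $f_{k',s'}(x)$ are disjoint whenever $s\neq s'$.

Now write $n$ as a sum of terms equal to $2$ or $3$, and take the union of corresponding maps $f_{k,s}$ with pairwise distinct parameters $s$. This is an $n$-valued map without fixed points.
\end{proof}

\begin{rmk}
Lemma \ref{lem:lens}(i) explains the difference with Theorem \ref{thm:fpp}. A map $Y_k\to Y$ can only avoid coincidences with $q_k$ if its lifted degree is $1$. For a single-valued map of type (a), this value is excluded by a subgroup of prime order which is killed by $\varphi$. The map $f_{15,s}$ also takes its values in a lens space with fundamental group of odd order. However, it only becomes single-valued on the double cover of $M$ pulled back from $q_{15}$, and the elements of order $2$ of $G$ do not lift to this cover.
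\end{rmk}

\section{Fixed points on the square}

The covering $q_2:Y_2\to Y$ factors through $Y_6$. Composing $Y_2\to Y_6$ with $j_6$ gives a map $j_2:Y_2\to M$, and we have
\begin{equation}\label{eq:two-sections}
\rho j_{15}=q_{15}\qquad\text{and}\qquad\rho j_2=q_2.
\end{equation}
The coverings $q_{15}$ and $q_2$ have the coprime degrees $2$ and $15$. From this we will deduce:

\begin{thm}\label{thm:square}
The manifold $M\times M$ retracts onto an embedded copy of the lens space $Y$. In particular, $M\times M$ does not have the fixed point property.
\end{thm}

We need maps from $Y$ to its covers, and a map back. For $m,n\in\ZZ$, define
\[
P_{m,n}:S^3\to S^3:(\lambda_1e^{i\vartheta_1},\lambda_2e^{i\vartheta_2})\mapsto(\lambda_1e^{im\vartheta_1},\lambda_2e^{in\vartheta_2}),
\]
where $\lambda_1,\lambda_2\geq0$. This is the join of two self-maps of the circle, so it has degree $mn$. If $m\equiv n\pmod{30}$, then
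\begin{equation}\label{eq:equivariant}
P_{m,n}(\zeta v)=\zeta^mP_{m,n}(v)\qquad\text{for all }\zeta\in\mu_{30}.
\end{equation}
As $\zeta^{16}\in\mu_{15}$ and $\zeta^{15}\in\mu_2$, the map $P_{m,n}$ induces a map
\[
\begin{array}{ll}
\bar P_{m,n}:Y\to Y_{15}&\text{if }m\equiv n\equiv16\pmod{30},\\[2pt]
\bar P_{m,n}:Y\to Y_2&\text{if }m\equiv n\equiv15\pmod{30}.
\end{array}
\]
In the other direction, $\mu_2=\{1,-1\}$ is central in $S^3$, so quaternion multiplication induces a map
\[
Y_{15}\times Y_2\to Y:([v],[v'])\mapsto[v]\cdot[v']=[vv'].
\]

\begin{lem}\label{lem:square}
There are maps $\alpha:Y\to M\times M$ and $\beta:M\times M\to Y$ such that $\beta\alpha$ induces the identity on $\pi_1(Y)$ and has lifted degree $1$.
\end{lem}

\begin{proof}
The numbers $2\cdot16^3$ and $15^4$ are coprime. Hence there are an even integer $m$ and a multiple $n$ of $15$ such that
\begin{equation}\label{eq:bezout}
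16^3m+15^3n=1.
\end{equation}
Reducing this equation modulo $15$ and modulo $2$ shows that $m\equiv1\pmod{15}$ and that $n$ is odd. So $m\equiv16$ and $n\equiv15\pmod{30}$, and we can define
\begin{align*}
\alpha(y)&=\bigl(j_{15}\bar P_{16,16}(y),\;j_2\bar P_{15,15}(y)\bigr),\\
\beta(x,x')&=\bar P_{16,m}(\rho(x))\cdot\bar P_{15,n}(\rho(x')).
\end{align*}
By \eqref{eq:two-sections}, the composition $\beta\alpha$ is covered by
\[
\Psi:S^3\to S^3:v\mapsto P_{16,m}(P_{16,16}(v))\cdot P_{15,n}(P_{15,15}(v)).
\]
The degree of a pointwise product of two self-maps of $S^3$ is the sum of their degrees. Thus $\Psi$ has degree $1$, by \eqref{eq:bezout}.

Let $\zeta\in\mu_{30}$. By \eqref{eq:equivariant}, replacing $v$ by $\zeta v$ multiplies the first factor of $\Psi(v)$ on the left by $\zeta^{256}=\zeta^{16}$, and the second by the central element $\zeta^{225}=\zeta^{15}$. Hence $\Psi(\zeta v)=\zeta^{31}\Psi(v)=\zeta\Psi(v)$.
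\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By Lemma \ref{lem:square}, the map $\beta\alpha$ is an isomorphism on the fundamental group and lifts to a homotopy equivalence of $S^3$. By Whitehead's theorem, it has a homotopy inverse $\nu:Y\to Y$.

Since $Y$ has dimension $3$ and $M\times M$ has dimension $12$, we may assume after a homotopy that $\alpha$ is a smooth embedding. We have $\nu\beta\alpha\simeq\id_Y$. By the homotopy extension property of the pair $(M\times M,\alpha(Y))$, the map $\nu\beta$ is homotopic to a map $r:M\times M\to Y$ with $r\alpha=\id_Y$. So $\alpha(Y)$ is a retract of $M\times M$.

The rotation $R_{1/2}$ has no fixed points on $Y$. By Remark \ref{rmk:retract}, the self-map $\alpha R_{1/2}\,r$ of $M\times M$ has no fixed points either.
\end{proof}

\section{Other dimensions}

The example can be moved to higher dimensions by taking a product with a rationally acyclic manifold.

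\begin{thm}\label{thm:dimensions}
For every even integer $d\geq6$, there is a closed smooth $d$-manifold $X$ with the fixed point property, such that $X$ has a fixed point free $n$-valued map for every $n\geq2$ and $X\times X$ has a fixed point free self-map.
\end{thm}

\begin{proof}
Take $X=M\times\RR P^{d-6}$. The projection $\mathrm{pr}:X\to M$ and the inclusion $\iota:M\to X$ of a slice induce mutually inverse isomorphisms on rational cohomology. For any map $f:X\to X$, Theorem \ref{thm:fpp} therefore gives
\[
L(f)=L(\mathrm{pr}\circ f\circ\iota)\neq0.
\]
Moreover, $M$ is a retract of $X$, and $M\times M$ is a retract of $X\times X$. The other two assertions follow from Remark \ref{rmk:retract} and Theorems \ref{thm:n-valued} and \ref{thm:square}.
\end{proof}

\begin{rmk}
A closed smooth manifold of odd dimension has a nowhere vanishing vector field, so it does not have the fixed point property. The only closed surface with the fixed point property is $\RR P^2$. Its square is rationally acyclic, and all of its $n$-valued maps have fixed points \cite{gg-fpp}. Thus, for closed smooth manifolds, $4$ is the only dimension which Theorem \ref{thm:dimensions} leaves undecided. We also do not decide whether a simply connected closed manifold with the fixed point property can have a square without it. Our construction depends on the fundamental group: $G\times G$ contains an element of order $30$, and $G$ does not.
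\end{rmk}

\begin{ex}
We conclude by following the two halves of the map $\alpha$ inside a single copy of $M$. Consider the self-maps
\[
f=j_{15}\,\bar P_{16,16}\,\rho\qquad\text{and}\qquad f'=j_2\,\bar P_{15,15}\,\rho
\]
of $M$. Both are of type (a), with $a=256$ and $a=225$, respectively. Formula \eqref{eq:L} gives
\[
L(f)=-255\equiv1\pmod2\qquad\text{and}\qquad L(f')=-224\equiv1\pmod{15}.
\]
Other admissible exponents change these numbers, but not the congruences, so neither half can be made fixed point free. On $M\times M$, the lifted degrees of the two halves are added. With $m=-32444$ and $n=39375$ in \eqref{eq:bezout}, their sum is
\[
16^3m+15^3n=-132890624+132890625=1.
\]
By Lemma \ref{lem:lens}(i), we get $L(\alpha\beta)=L(\beta\alpha)=0$, in agreement with Theorem \ref{thm:square}.
\end{ex}

\end{document}
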